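\documentclass[reprint,amsmath,amssymb,prl]{revtex4-2}
\usepackage{hyperref}
\newcommand{\av}[1]{\left\langle #1\right\rangle_\mathrm{av}}
\newcommand{\Jeff}{J_\mathrm{eff}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact Logarithmic Light Cone of Information Scrambling in the Disordered XXZ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the light cone of the out-of-time-ordered correlator in the spin-polarized state of the infinite random-field XXZ chain without expanding in any coupling. For all nonzero hopping and disorder strengths and almost every Ising coupling, we prove that the cone is logarithmic and express the profile of its front through the one-magnon Lyapunov exponent. This gives a lower bound on information spreading, complementing the known upper bounds. At strong disorder, we also prove a two-sided logarithmic cone on the infinite lattice in every dimension. For an arbitrary spin configuration of the chain, we derive the decay exponents of the lowest-order effective interaction. For the N\'eel state, we obtain this interaction from an exact recursion and show that its disorder exponent, previously fitted as $1.55$, is $3/2$.
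\end{abstract}

\maketitle

Interactions can carry quantum information across a disordered system whose particles do not move. In the noninteracting random XX chain, the commutator of two distant spins stays exponentially small forever \cite{HSS}. With interactions, two localized excitations are expected to shift each other's energy by an exponentially small amount and to dephase after an exponentially long time \cite{Serbyn}. This mechanism is built into the l-bit model of many-body localization (MBL) \cite{Huse}. There it produces a logarithmic light cone (LLC) \cite{KCA}, which is visible in the out-of-time-ordered correlator (OTOC) \cite{Fan,Swingle} and is supported by simulations \cite{Deng}.

Much less has been derived from a microscopic Hamiltonian. Kim and Kim \cite{KK} computed the OTOC of the XXZ chain at the lowest order in the hopping. They found the slowest scrambling in the ferromagnetic (FM) state, with an explicit effective interaction, and the fastest in the antiferromagnetic (AF) state, which they treated numerically. Their expansion is not controlled when the distance grows at fixed hopping. Rigorous LLCs have since been obtained in fixed energy windows at the bottom of the spectrum \cite{EK1,EK2}, for sparse interactions \cite{TB}, and in the full spectrum of a bond-disordered XXZ chain under a level-statistics assumption \cite{Borgnia}. These are upper bounds on spreading, which would also hold if nothing spread at all. Toniolo and Bose \cite{TB} pointed out that a proof in the opposite direction was missing.

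In two dimensions, Ref.~\cite{KK} proposed from lowest-order calculations that the LLCs may survive in finite samples. It left open whether any of them exists on an infinite lattice, where MBL itself is believed to be unstable \cite{DRH}.

In this Letter, we prove that the FM state scrambles on a logarithmic cone, to all orders in the couplings and in infinite volume. In one dimension we find the entire front at any disorder strength. In higher dimensions we locate the front at strong disorder. We also derive the lowest-order decay exponents for every spin configuration of the chain and solve the AF case explicitly. All proofs are given in the Supplemental Material below.

We consider the Hamiltonian
\begin{equation}
\hat H=\sum_{\langle xy\rangle}\Big[\frac{J_z}{2}\hat\sigma^z_x\hat\sigma^z_y
+J(\hat\sigma^+_x\hat\sigma^-_y+\hat\sigma^-_x\hat\sigma^+_y)\Big]+\sum_x h_x\hat\sigma^z_x
\end{equation}
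on $\mathbb Z^d$, with independent fields uniform in $[-h,h]$, and write $u_x=2h_x$ and $U=2J_z$. For sites $a$ and $b$ at Manhattan distance $|a-b|=r+1$, the OTOC in an eigenstate $|\alpha\rangle$ is
\begin{equation}
C_\alpha(r,t)=\tfrac12\big\|[\hat\sigma^x_a(t),\hat\sigma^x_b]\,|\alpha\rangle\big\|^2 .
\end{equation}
To remove the oscillations inside the cone, we denote by $\overline C_\alpha(r,t)$ the average over the window $[t,t+t/r]$, whose width vanishes on a logarithmic time axis.

One magnon above the FM state is governed by the Anderson operator
\begin{equation}\label{eq:K}
(K\phi)(x)=u_x\phi(x)+J\sum_{|y-x|=1}\phi(y).
\end{equation}
Its normalized eigenfunctions $\phi_\mu$ and eigenvalues $E_\mu$ define the local density of states $\rho_x=\sum_\mu\phi_\mu(x)^2\delta_{E_\mu}$, with disorder average $\bar\rho$. In one dimension, $\phi_\mu$ decays at the rate $\gamma(E_\mu)$, where
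\begin{equation}\label{eq:thouless}
\gamma(E)=\int\ln\frac{|E-E'|}{|J|}\,\bar\rho(\mathrm dE')
\end{equation}
is the Lyapunov exponent. Let $0<\gamma_{\min}\le\gamma_{\max}<\infty$ be its extremes on the spectrum, and let
\begin{equation}
p(v)=\bar\rho\{E:2\gamma(E)>v\}.
\end{equation}

Our main result is the following. \emph{Let $d=1$, $J\ne0$, and $h>0$. For Lebesgue-almost every $J_z$ and every $v>0$ at which $p$ is continuous,}
\begin{equation}\label{eq:main}
\lim_{r\to\infty}\av{\overline C_\mathrm{FM}(r,e^{vr})}=1-p(v)^2 .
\end{equation}
\emph{Moreover, for $v<2\gamma_{\min}$,}
\begin{equation}\label{eq:outside}
\lim_{r\to\infty}\Big\langle\sup_{0\le t\le e^{vr}}C_\mathrm{FM}(r,t)\Big\rangle_\mathrm{av}=0 .
\end{equation}
The exceptional set of $J_z$ does not depend on the sample. It cannot be empty, since it contains $J_z=0$ \cite{HSS}. We also obtain the front of an individual sample: with $p_x(v)=\rho_x\{E:2\gamma(E)>v\}$,
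\begin{equation}\label{eq:sample}
\av{\big|\overline C_\mathrm{FM}(r,e^{vr})-1+p_a(v)p_b(v)\big|}\to0 .
\end{equation}

The limit in Eq.~\eqref{eq:main} does not depend on $J_z$, and it equals one for $v>2\gamma_{\max}$. Since $C_\alpha\le\|[\hat\sigma^x_a(t),\hat\sigma^x_b]\|$, the averaged commutator norm reaches $1-o(1)$ at some time below $2e^{vr}$. The interacting chain therefore admits no Lieb-Robinson bound with a cone narrower than logarithmic. In particular, a bound proportional to $(1+t)^\beta e^{-r/\xi}$ requires $\beta\xi\ge1/(2\gamma_{\max})$.

The front takes an elementary form at strong disorder. For $0\le x\le1$, set
\begin{equation}\label{eq:vx}
v(x)=2\ln\frac{2h}{e|J|}+\sum_\pm(1\pm x)\ln(1\pm x).
\end{equation}
Then
\begin{equation}\label{eq:front}
\lim_{h/|J|\to\infty}\big[1-p(v(x))^2\big]=1-(1-x)^2 .
\end{equation}
This establishes the scaling $r^{-1}\ln t\simeq2\ln(h/|J|)$ of Ref.~\cite{KK} beyond perturbation theory and fixes the additive constant. It also shows that the front, which was seen there to sharpen with $r$, does not become a step. Its width in $r^{-1}\ln t$ tends to $2\ln2$, because the decay rate depends on the energies of the two magnons, which fluctuate however large $r$ is.

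The physical picture is the two-particle dephasing of Ref.~\cite{Serbyn}. Magnons in orbitals $\mu$ and $\nu$ meet with an amplitude $\tau\approx e^{-r\min[\gamma(E_\mu),\gamma(E_\nu)]}$ and should dephase at $t\approx\tau^{-2}$. A proof has to exclude both resonant enhancement and cancellation among all orders in $J_z$. We use the fact that the hard-core constraint and the Ising term both act through configurations with adjacent magnons. The coupling $J_z$ multiplies the projector onto exactly these configurations, so spectral averaging \cite{SW,CH} in $J_z$ bounds the dephasing time from both sides. No localization property of the interacting pair is needed.

We turn to the other states of the chain, which we treat at the lowest order in $J$. Take a finite open chain extending beyond $a=0$ and $b=r+1\ge2$, and label its levels by the occupations $n_x=(1+\sigma_x^z)/2$ at $J=0$. The dominant frequency of the OTOC at weak hopping is \cite{KK}
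\begin{equation}
\Jeff^\alpha=E_\alpha-E_{\alpha^a}-E_{\alpha^b}+E_{\alpha^{ab}},
\end{equation}
where the superscripts indicate flipped spins. Let $m$ be the largest number of disjoint antiparallel neighboring pairs among the $r$ intervening spins. We call a division of $[a,b]$ into consecutive nonempty segments $S_0,\dots,S_{m+1}$ admissible if each of $S_1,\dots,S_m$ contains both spin directions. For every $J_z\ne0$, the expansion of $\Jeff^\alpha$ almost surely starts exactly at order $2(r-m)$, which proves the counting rule of Ref.~\cite{KK}. At fixed fields, this term is
\begin{equation}\label{eq:general}
(-1)^{n_a+n_b}J^{2(r-m)}U^{m+1}\,[\mathcal A_\alpha+O(U)].
\end{equation}
Here $\mathcal A_\alpha$ is the nonzero rational function
\begin{equation}\label{eq:A}
\mathcal A_\alpha=\sum_{\text{admissible}}\Gamma_{S_0\setminus a}(u_a)\,\Gamma_{S_{m+1}\setminus b}(u_b)\prod_{j=1}^m\chi_{S_j},
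\end{equation}
with $\Gamma_S(z)=\prod_{y\in S}(z-u_y)^{-2}$ and $\chi_S=\sum_{x\in S}n_x\operatorname{Res}_{z=u_x}\Gamma_S(z)$.

Let $\tilde h=h/|J_z|$ and $\tilde J=|J/J_z|$, and define $\xi^{-1}=-r^{-1}\ln|\Jeff^\alpha/J_z|$ from the lowest-order term. As $\tilde h\to\infty$ at fixed $r$, we obtain
\begin{equation}\label{eq:xi}
\av{\xi^{-1}}=\frac{2r-m}{r}\ln\tilde h-\frac{2(r-m)}{r}\ln\tilde J+c_\alpha+o(1),
\end{equation}
where $c_\alpha$ depends only on the configuration. The Hartree estimate of a factor $h^{-2}$ per site \cite{Varma} corresponds to $m=0$. The AF state at even $r$ has $m=r/2$ and
\begin{equation}\label{eq:kappa}
\av{\xi^{-1}}=\ln\frac{4\tilde h^{3/2}}{\tilde J}-\frac94-\frac{\ln2}{r}+o(1).
\end{equation}
The exponent fitted as $\kappa\approx1.55$ in Ref.~\cite{KK} thus has the asymptotic value $3/2$.

The lowest-order AF interaction, for which Ref.~\cite{KK} found no analytic formula, can in fact be written down at any $J_z$. Let $r=2l$, and let $\varepsilon_k$ be the value of $u$ on the empty site of the pair $(2k-1,2k)$ minus its value on the occupied site. Starting from $R_1(x)=w(x)\equiv U/[x(x+U)]$, define
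\begin{multline}\label{eq:rec}
R_{k+1}(x)=-w(x)R_k'(\varepsilon_k)\\
+w(x)^2\,[R_k(\varepsilon_k+x)-R_k(\varepsilon_k)].
\end{multline}
Then
\begin{equation}\label{eq:AF}
\Jeff^\mathrm{AF}=J^{r}\,[R_l(\varepsilon_l)-R_l(\varepsilon_l-U)]+O(J^{r+2}).
\end{equation}

Our nonperturbative argument does not use the Jordan-Wigner transformation, so it extends to higher dimensions. \emph{For every $d\ge2$ there is a constant $c_d$ such that, for sufficiently large $h/|J|$ and almost every $J_z$, Eq.~\eqref{eq:outside} holds for $v<2\ln(h/|J|)-c_d$, while}
\begin{equation}\label{eq:highd}
\lim_{r\to\infty}\av{\overline C_\mathrm{FM}(r,e^{vr})}=1
\quad\text{for } v>2\ln\frac h{|J|}+c_d .
\end{equation}
Both limits are uniform in the direction of $b-a$. The FM cone proposed in Ref.~\cite{KK} for finite planar samples therefore exists on the infinite lattice in every dimension. The additional step is to show that interference between paths cannot suppress the tail of a magnon by more than a constant factor per site.

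In conclusion, we have proved that the disordered XXZ model scrambles information on a logarithmic cone in its polarized state, and we have found the exact front in one dimension. At the lowest order in the hopping, we have also determined the decay exponents of the whole family of effective interactions between the slowest and the fastest.

Some questions remain. Our method covers almost every $J_z$ but does not certify a prescribed value, and the profile in Eq.~\eqref{eq:main} involves a narrow time average. The nonperturbative results concern the polarized state and do not imply MBL at finite density. In particular, we have not shown that Eqs.~\eqref{eq:xi} and \eqref{eq:kappa}, or the ordering of the states from slowest to fastest, survive the limit $r\to\infty$ at fixed couplings.

\begin{thebibliography}{99}
\bibitem{HSS} E. Hamza, R. Sims, and G. Stolz, Commun. Math. Phys. \textbf{315}, 215 (2012).
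\bibitem{Serbyn} M. Serbyn, Z. Papi\'c, and D. A. Abanin, Phys. Rev. Lett. \textbf{110}, 260601 (2013).
\bibitem{Huse} D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B \textbf{90}, 174202 (2014).
\bibitem{KCA} I. H. Kim, A. Chandran, and D. A. Abanin, arXiv:1412.3073.
\bibitem{Fan} R. Fan, P. Zhang, H. Shen, and H. Zhai, Sci. Bull. \textbf{62}, 707 (2017).
\bibitem{Swingle} B. Swingle and D. Chowdhury, Phys. Rev. B \textbf{95}, 060201(R) (2017).
\bibitem{Deng} D.-L. Deng, X. Li, J. H. Pixley, Y.-L. Wu, and S. Das Sarma, arXiv:1607.08611.
\bibitem{KK} M. Kim and D.-H. Kim, arXiv:2303.08801.
\bibitem{EK1} A. Elgart and A. Klein, arXiv:2311.14188.
\bibitem{EK2} A. Elgart and A. Klein, arXiv:2602.01441.
\bibitem{TB} D. Toniolo and S. Bose, arXiv:2509.02383.
\bibitem{Borgnia} D. S. Borgnia \emph{et al.}, arXiv:2612.43760.
\bibitem{DRH} W. De Roeck and F. Huveneers, Phys. Rev. B \textbf{95}, 155129 (2017).
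\bibitem{SW} B. Simon and T. Wolff, Commun. Pure Appl. Math. \textbf{39}, 75 (1986).
\bibitem{CH} J.-M. Combes and P. D. Hislop, J. Funct. Anal. \textbf{124}, 149 (1994).
\bibitem{Varma} V. K. Varma, A. Raj, S. Gopalakrishnan, V. Oganesyan, and D. Pekker, arXiv:1901.02902.
\bibitem{KS} H. Kunz and B. Souillard, Commun. Math. Phys. \textbf{78}, 201 (1980).
\bibitem{AW} M. Aizenman and S. Warzel, \emph{Random Operators} (AMS, Providence, 2015).
\bibitem{Simon} B. Simon, Rev. Math. Phys. \textbf{6}, 1183 (1994).
\bibitem{CL} R. Carmona and J. Lacroix, \emph{Spectral Theory of Random Schr\"odinger Operators} (Birkh\"auser, Boston, 1990).
\bibitem{JL} V. Jak\v si\'c and Y. Last, Invent. Math. \textbf{141}, 561 (2000).
\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces} (Academic Press, New York, 1970).
\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993).
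\bibitem{CW} A. Carbery and J. Wright, Math. Res. Lett. \textbf{8}, 233 (2001).
\bibitem{Ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{secnumdepth}{2}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\textbf{\large Supplemental Material for ``Exact Logarithmic Light Cone of Information Scrambling in the Disordered XXZ Model''}
\end{center}

\section{One-magnon results and notation}

We set $a=0$ and $W=2h$, and write $\mathbb E$ for the disorder average. Unless stated otherwise, limits are taken as $r\to\infty$, uniformly in $b$ with $|b|=r+1$. The coupling $U$ lies in an arbitrary bounded interval $I$. The constants implied by $\lesssim$, and a constant $c>0$ that may change from line to line, depend only on $d$, $J$, $h$, and $I$. We use four known results.

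\begin{itemize}
\item[(i)] \emph{Localization} \cite{KS,AW}. If $d=1$, or if $h/|J|$ is large, $K$ almost surely has an orthonormal basis of real eigenfunctions, and $\mathbb E\sum_\mu|\phi_\mu(x)\phi_\mu(y)|\lesssim e^{-c|x-y|}$.
\item[(ii)] \emph{Cyclicity} \cite{Simon}. In this regime every site vector $|x\rangle$ is almost surely cyclic. Thus all eigenvalues are simple and $\phi_\mu(x)\ne0$ for all $\mu$ and $x$.
\item[(iii)] \emph{Lyapunov decay} \cite{CL,AW}. If $d=1$, the function \eqref{eq:thouless} is continuous and positive. Almost surely, every eigenfunction satisfies $|x|^{-1}\ln(|\phi_\mu(x)|+|\phi_\mu(x+1)|)\to-\gamma(E_\mu)$ as $|x|\to\infty$.
\item[(iv)] \emph{Spectral averaging} \cite{SW,CH}. For a bounded self-adjoint operator $T$, an orthogonal projector $\Pi$, a vector $\zeta=\Pi\zeta$, and a Borel function $f\ge0$,
\begin{equation}\label{eq:sa}
\int_{\mathbb R}\langle\zeta,f(T+U\Pi)\zeta\rangle\,\mathrm dU\le\|\zeta\|^2\int_{\mathbb R}f(E)\,\mathrm dE .
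\end{equation}
Applied to a single field, this shows that $\bar\rho$ has a density bounded by $1/(2W)$.
\end{itemize}
We also use the mixing property of independent fields: a bounded function of the fields decorrelates from the translate of another such function by $b$ as $|b|\to\infty$.

Let $\mathbf P$, with expectation $\mathbf E$, be the probability obtained by drawing the fields and then drawing a pair $(\mu,\nu)$ with weight $c_{\mu\nu}^2$, where $c_{\mu\nu}=\phi_\mu(a)\phi_\nu(b)$. Under $\mathbf P$, neither the law of $(E_\mu,|\phi_\mu(a+\cdot)|)$ nor that of $(E_\nu,|\phi_\nu(b+\cdot)|)$ depends on $b$. We measure the overlap of the two orbitals by
\begin{equation}
\tau_+^2=\sum_{|x-y|\le1}\phi_\mu(x)^2\phi_\nu(y)^2,\qquad
\tau_-=\max_{|x|\le2r}|\phi_\mu(x)\phi_\nu(x)| .
\end{equation}
Let $\Lambda=\{x:|x|\le r^2\}$, let $\mathcal S$ be the set of orbitals with at least half of their weight in $\Lambda$, and put $\Theta=\sum_{|x|\le2r}\sum_{\mu\notin\mathcal S}\phi_\mu(x)^2$. Property (i) gives
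\begin{equation}\label{eq:easy}
\mathbf P(\mu=\nu)\lesssim e^{-cr},\qquad \mathbf E\,\tau_+^2\lesssim e^{-cr},\qquad \mathbb E\,\Theta\lesssim e^{-cr^2}.
\end{equation}
Indeed, $Q_{xy}=\sum_\mu\phi_\mu(x)^2\phi_\mu(y)^2$ is at most one and has mean $\lesssim e^{-c|x-y|}$. The first quantity is $\mathbb EQ_{ab}$. The second is $\sum_{|x-y|\le1}\mathbb E\,Q_{ax}Q_{by}$, to which we apply the Cauchy-Schwarz inequality. The third is at most $2\sum_{|x|\le2r}\sum_{y\notin\Lambda}\mathbb EQ_{xy}$.

\section{Absence of two-magnon resonances}

Set $\Delta=r^{-10d}$. We call $(\mu,\nu)$ \emph{good} if $\mu$ and $\nu$ are distinct elements of $\mathcal S$, $\tau_+\le\Delta^2$, and
\begin{equation}\label{eq:nonres}
|E_\mu+E_\nu-E_{\mu'}-E_{\nu'}|>\Delta\quad\text{for all }\mu',\nu'\in\mathcal S\text{ with }\{\mu',\nu'\}\ne\{\mu,\nu\}.
\end{equation}
These conditions do not involve $U$. In this section we show that
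\begin{equation}\label{eq:good}
\mathbf P(\text{good})\to1 .
\end{equation}
By Eq.~\eqref{eq:easy}, only the condition \eqref{eq:nonres} needs attention. Define
\begin{equation}
q_\epsilon(x,y)=\mathbb E\sum_{\mu,\nu,\mu',\nu'}c_{\mu\nu}^2\,\phi_{\mu'}(x)^2\phi_{\nu'}(y)^2\,
\one\big(|E_\mu+E_\nu-E_{\mu'}-E_{\nu'}|\le\epsilon\big),
\end{equation}
and let $q'$ be $q_\Delta$ without the terms $\{\mu',\nu'\}=\{\mu,\nu\}$. By the definition of $\mathcal S$, the condition \eqref{eq:nonres} fails with probability at most $4\sum_{x,y\in\Lambda}q'(x,y)$. We split this sum according to
\[
\ell=\max\big[\operatorname{dist}(a,\{b,x,y\}),\operatorname{dist}(b,\{a,x,y\})\big].
\]

\subsection{Distant orbitals}

Let $f_x(t)=\langle x|e^{itK}|x\rangle$. By Duhamel's formula and (i), restricting $K$ to the ball of radius $\ell/3$ around $x$ changes $f_x(t)$ by $\lesssim|t|e^{-c\ell}$ in mean. After this restriction is made at all four sites, either $f_a$ or $f_b$ is independent of the other three functions. Therefore
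\[
|\mathbb E\,f_af_bf_x^*f_y^*|\lesssim|\mathbb Ef_0(t)|+|t|e^{-c\ell}.
\]
The function $\mathbb Ef_0$ is square integrable because $\bar\rho$ has a bounded density. Esseen's inequality bounds the mass that a probability measure gives to $[-\epsilon,\epsilon]$ by a constant times $\epsilon\int_{|t|\le1/\epsilon}|\varphi(t)|\,\mathrm dt$, where $\varphi$ is its Fourier transform. Hence $q_\epsilon\lesssim\epsilon^{1/2}+e^{-c\ell}/\epsilon$. Taking $\epsilon=\max(\Delta,e^{-c\ell/2})$ gives
\[
q'\le q_\Delta\lesssim\Delta^{1/2}+e^{-c\ell/4}.
\]
The first term sums to $|\Lambda|^2\Delta^{1/2}\lesssim r^{-d}$. The sum of the second over pairs with $\ell\ge r/2$ also tends to zero. If $\ell<r/2$, one of $x,y$ is within distance $\ell$ of $a$ and the other is within distance $\ell$ of $b$, which leaves $\lesssim(1+\ell)^{2d}$ pairs. Thus all pairs with $\ell>\ell_0$ together contribute $\lesssim e^{-c\ell_0}+o(1)$.

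\subsection{Nearby orbitals}

It remains to show that $q'(a+s,b+s')\to0$ for fixed $s$ and $s'$. We first claim that, for each fixed $\omega\ne0$, almost surely no two eigenvalues differ by $\omega$. The argument combines spectral averaging with boundary uniqueness, in the manner of Refs.~\cite{Simon,JL}.

Fix all fields except $u_0$. The Schur formula gives $\langle0|(K-z)^{-1}|0\rangle=1/[u_0-g(z)]$, where $g$ does not depend on $u_0$, maps the upper half plane to itself, and satisfies $g(z)-z\to0$ at $i\infty$. By (ii), every eigenvalue $E$ is an atom of $\rho_0$, so $g(E+i0)=u_0$. If $E$ and $E+\omega$ are both eigenvalues, $E$ therefore lies in the set $Z$ where the boundary value of $g(z+\omega)-g(z)$ vanishes. This function is of bounded type, being a difference of two Herglotz functions, and it is nonzero because it tends to $\omega$ at $i\infty$. The boundary values of a nonzero function of bounded type vanish only on a null set \cite{Duren}. Since $Z$ does not depend on $u_0$, Eq.~\eqref{eq:sa} gives $\rho_0(Z)=0$ for almost every $u_0$. This proves the claim.

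Under the measure $\bar\rho_s=\mathbb E[\rho_0\otimes\rho_s]$, the energy difference consequently has no atom except at zero. By simplicity of the spectrum, that atom has mass $\mathbb EQ_{0s}$. By mixing, $\mathbb E[\rho_a\otimes\rho_{a+s}\otimes\rho_b\otimes\rho_{b+s'}]$ converges weakly to $\bar\rho_s\otimes\bar\rho_{s'}$. Applying this to the closed set that defines $q_\epsilon$, and then sending $\epsilon\to0$, we get
\[
\limsup q_\Delta(a+s,b+s')\le\mathbb EQ_{0s}\;\mathbb EQ_{0s'} .
\]
The terms with $\mu'=\mu$ and $\nu'=\nu$ alone contribute $\mathbb E[Q_{a,a+s}Q_{b,b+s'}]$, which tends to the same product by mixing. These terms are omitted from $q'$, so $q'\to0$. Letting $\ell_0\to\infty$ completes the proof of Eq.~\eqref{eq:good}.

\section{Derivation of the light cone of the polarized state}

\subsection{Reduction to pair amplitudes}

We work in the symmetric subspace of $\ell^2(\mathbb Z^d\times\mathbb Z^d)$, with $f\vee g=(f\otimes g+g\otimes f)/\sqrt2$ and $K_2=K\otimes1+1\otimes K$. Let $D$ project onto $x=y$, let $\Pi$ project onto $|x-y|=1$, and put $P=1-D$. The spin state $\hat\sigma_x^+\hat\sigma_y^+|\mathrm{FM}\rangle$ corresponds to $P(|x\rangle\vee|y\rangle)$. Up to a constant and a multiple of the conserved magnon number, which contribute only overall phases, the two-magnon Hamiltonian is $H_U=PK_2P+U\Pi$ on the range of $P$. It satisfies
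\begin{equation}\label{eq:Y}
H_UP-PK_2=Y,\qquad Y=U\Pi-PK_2D=\Pi\,Y\,(\Pi+D).
\end{equation}
The last equality holds because one hop from a doubly occupied site leads to an adjacent pair. If a vector $g$ does not depend on $U$, then $Yg=U\zeta_1+\zeta_0$, where $\zeta_0$ and $\zeta_1$ lie in the range of $\Pi$ and do not depend on $U$. Equation \eqref{eq:sa} therefore implies
\begin{equation}\label{eq:saY}
\int_I\langle Yg,f(H_U)Yg\rangle\,\mathrm dU\lesssim\|(\Pi+D)g\|^2\int f(E)\,\mathrm dE\qquad(f\ge0).
\end{equation}

For a pair $(\mu,\nu)$, define
\[
\Psi=P(\phi_\mu\vee\phi_\nu),\qquad\mathcal E=E_\mu+E_\nu,\qquad A(t)=\langle\Psi,e^{it(H_U-\mathcal E)}\Psi\rangle .
\]
We always have $\|\Psi\|^2\le2$, and $1-2\tau_+^2\le\|\Psi\|^2\le1$ if $\mu\ne\nu$. By Eq.~\eqref{eq:Y},
\begin{equation}\label{eq:resid}
(H_U-\mathcal E)\Psi=Y(\phi_\mu\vee\phi_\nu)\equiv\zeta,\qquad\|\zeta\|\lesssim\|(\Pi+D)(\phi_\mu\vee\phi_\nu)\|\lesssim\tau_+ .
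\end{equation}

The OTOC is one minus the real part of the overlap between $\hat\sigma_a^x(t)\hat\sigma_b^x|\mathrm{FM}\rangle$ and $\hat\sigma_b^x\hat\sigma_a^x(t)|\mathrm{FM}\rangle$. Their zero-magnon components have modulus $|\langle a|e^{itK}|b\rangle|$, whose supremum over $t$ has mean $\lesssim e^{-cr}$. Up to a common phase, their two-magnon components are
\[
e^{itH_U}\sum_{\mu,\nu}c_{\mu\nu}e^{-itE_\nu}\Psi_{\mu\nu}
\qquad\text{and}\qquad
\sum_{\mu,\nu}c_{\mu\nu}e^{itE_\mu}\Psi_{\mu\nu}.
\]
Keep only the pairs with $\phi_\mu(a)^2\ge\epsilon$ and $\phi_\nu(b)^2\ge\epsilon$, of which there are at most $\epsilon^{-2}$. The discarded part of each vector has squared norm at most twice the sum of the discarded weights $c_{\mu\nu}^2$. The mean of that sum vanishes as $\epsilon\to0$, uniformly in $b$.

Each retained pair has weight at least $\epsilon^2$. By Eq.~\eqref{eq:good}, all retained pairs are then good with probability tending to one. In that case no orbital is retained at both $a$ and $b$, so distinct retained pairs obey $|\mathcal E-\mathcal E'|>\Delta$. The identity
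\[
(\mathcal E'-\mathcal E)\langle\Psi',e^{itH_U}\Psi\rangle=\langle\Psi',e^{itH_U}\zeta\rangle-\langle\zeta',e^{itH_U}\Psi\rangle
\]
shows that each cross term is $\lesssim\Delta$ at all times. Sending $r\to\infty$ and then $\epsilon\to0$, we obtain, for every $U$,
\begin{equation}\label{eq:red}
\mathbb E\sup_t\Big|C_\mathrm{FM}(r,t)-\sum_{\mu,\nu}c_{\mu\nu}^2\,[1-\operatorname{Re}A_{\mu\nu}(t)]\Big|\to0 .
\end{equation}

\subsection{Dephasing time of a pair}

For $0<\eta\le1$, let $M(\eta)=\|\one_{[-\eta,\eta]}(H_U-\mathcal E)\Psi\|^2$ be the spectral weight that stays within $\eta$ of the free energy. By Eq.~\eqref{eq:resid}, $\|\Psi\|^2-M(\eta)=\langle\zeta,f(H_U-\mathcal E)\zeta\rangle$ with $f(E)=E^{-2}\one(|E|>\eta)$. Equation \eqref{eq:saY} gives
\begin{equation}\label{eq:upper}
\int_I\big[\|\Psi\|^2-M(\eta)\big]\,\mathrm dU\lesssim\frac{\tau_+^2}{\eta}.
\end{equation}

For the converse, take a good pair and a site $x$ at which $\tau_-$ is attained, and expand the forbidden configuration:
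\[
|x\rangle\otimes|x\rangle=\sum_{\mu',\nu'}\phi_{\mu'}(x)\phi_{\nu'}(x)\,\phi_{\mu'}\otimes\phi_{\nu'}
=\pm\sqrt2\,\tau_-\,\phi_\mu\vee\phi_\nu+(K_2-\mathcal E)g_1+g_2 .
\]
The first term comes from $\{\mu',\nu'\}=\{\mu,\nu\}$. The second collects the other pairs in $\mathcal S\times\mathcal S$, so $\|g_1\|\le1/\Delta$ by Eq.~\eqref{eq:nonres}. The remainder obeys $\|g_2\|^2\le2\Theta$. Both $g_1$ and $g_2$ are symmetric and independent of $U$. Since $P$ annihilates the left side, Eq.~\eqref{eq:Y} yields
\[
\mp\sqrt2\,\tau_-\Psi=(H_U-\mathcal E)Pg_1-Yg_1+Pg_2 .
\]
Now project onto $|H_U-\mathcal E|\le\eta$. The first term has norm at most $\eta/\Delta$, and the second is controlled by Eq.~\eqref{eq:saY}. Hence
\begin{equation}\label{eq:lower}
\int_IM(\eta)\,\mathrm dU\lesssim\frac{\eta\Delta^{-2}+\Theta}{\tau_-^2}.
\end{equation}

For rational numbers $0<v_1<v_2$, consider the nonrandom functions of $U$
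\begin{equation}\label{eq:two}
\mathbf E\Big[\one(\tau_+^2\le e^{-v_2r})\,\big(\|\Psi\|^2-M(e^{-v_1r})\big)\Big],\qquad
\mathbf E\Big[\one(\text{good},\ \tau_-^2\ge e^{-v_1r})\,M(e^{-v_2r})\Big].
\end{equation}
By Eqs.~\eqref{eq:easy}, \eqref{eq:upper}, and \eqref{eq:lower}, their integrals over $I$ are $\lesssim r^{20d}e^{-(v_2-v_1)r}+e^{v_1r-cr^2}$. This is summable over $b\in\mathbb Z^d$. Outside one null set of $U$, both functions therefore tend to zero for all rational $v_1,v_2$. We fix such a $U$ from now on.

With the bar denoting the average over $[t,t+t/r]$, the spectral theorem gives
\[
\big|A(t)-\|\Psi\|^2\big|\le2\eta t+2\big[\|\Psi\|^2-M(\eta)\big],\qquad
|\overline A(t)|\le M(\eta)+\frac{4r}{\eta t}.
\]
Let $0<\epsilon<v$. In the first inequality we use Eq.~\eqref{eq:two} with $v<v_1<v_2<v+\epsilon$, and in the second with $v-\epsilon<v_1<v_2<v$. Together with Eq.~\eqref{eq:good}, this gives
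\begin{align}
\mathbf E\Big[\one(\tau_+^2\le e^{-(v+\epsilon)r})\sup_{0\le t\le2e^{vr}}|A(t)-1|\Big]&\to0,\label{eq:frozen}\\
\mathbf E\Big[\one(\tau_-^2\ge e^{-(v-\epsilon)r})\,|\overline A(e^{vr})|\Big]&\to0.\label{eq:dephased}
\end{align}
Only the one-magnon overlaps $\tau_\pm$ remain to be estimated.

\subsection{One dimension}

Fix $0<\delta<\gamma_{\min}$. By (ii) and (iii), there is a finite random number $L$, whose law under $\mathbf P$ does not depend on $b$, such that $|\phi_\mu(a)|,|\phi_\mu(a+1)|\ge1/L$ and
\[
L^{-1}e^{-[\gamma(E_\mu)+\delta]|x-a|}\le|\phi_\mu(x)|+|\phi_\mu(x+1)|\le Le^{-[\gamma(E_\mu)-\delta]|x-a|}\quad\text{for all }x.
\]
The same holds for $\phi_\nu$ around $b$ with a number $L'$. Put $\gamma_*=\min[\gamma(E_\mu),\gamma(E_\nu)]$. Summing the upper bounds, and evaluating the lower bounds at $x\in\{a,a+1,b,b+1\}$, we find
\[
\tau_+^2\le c_\delta(LL')^2\,r\,e^{-2(\gamma_*-\delta)r},\qquad
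\tau_-\ge(2LL')^{-1}e^{-(\gamma_*+\delta)(r+1)}
\]
with a nonrandom $c_\delta$. Since $\tau_-\le\tau_+$ and $\delta$ is arbitrary, $r^{-1}\ln\tau_\pm^2+2\gamma_*\to0$ in probability.

For $v<2\gamma_{\min}$, Eqs.~\eqref{eq:red} and \eqref{eq:frozen} now give Eq.~\eqref{eq:outside}. For general $v$, the event $|2\gamma_*-v|\le2\epsilon$ has probability at most $2\bar\rho\{|2\gamma-v|\le2\epsilon\}$, which vanishes with $\epsilon$ if $p$ is continuous at $v$. Equations \eqref{eq:frozen} and \eqref{eq:dephased} then imply
\[
\mathbf E\big|\overline A(e^{vr})-\one(2\gamma_*>v)\big|\to0 .
\]
Because $\sum_{\mu,\nu}c_{\mu\nu}^2\one(2\gamma_*>v)=p_a(v)p_b(v)$, Eq.~\eqref{eq:red} gives Eq.~\eqref{eq:sample}. Mixing gives $\mathbb E[p_ap_b]\to p^2$, which proves Eq.~\eqref{eq:main}.

As $J/h\to0$, the law of $E/W$ under $\bar\rho$ converges weakly to the uniform law on $[-1,1]$, with density at most $1/2$ and uniformly bounded support. The logarithmic integral in Eq.~\eqref{eq:thouless} therefore converges uniformly on bounded sets:
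\[
2\gamma(Wx)=2\ln\frac{W}{|J|}+\int_{-1}^1\ln|x-y|\,\mathrm dy+o(1).
\]
For $|x|\le1$ the right side is $v(|x|)+o(1)$. The function \eqref{eq:vx} is strictly increasing, so $p(v(x))\to1-x$. This proves Eq.~\eqref{eq:front}.

\subsection{Higher dimensions}

We take $h/|J|$ large enough that (i) holds and $\theta\equiv4d\sqrt{|J|/W}\le1/4$. Let $G$ be the Green function of $K$ restricted to any subset of the lattice, at $\operatorname{Im}z>0$. The fractional-moment method \cite{AM,AW} gives
\begin{equation}\label{eq:fm}
\sup_{s\in\mathbb C}\mathbb E|u_x-s|^{-1/2}\le2W^{-1/2},\qquad
\mathbb E|JG(x,y)|^{1/2}\le\theta^{|x-y|+1}/d .
\end{equation}
The second bound follows from the first by iterating $G(x,y)=-JG(x,x)\sum_{|x'-x|=1}G^{(x)}(x',y)$ for $x\ne y$, where $G^{(x)}$ has the site $x$ removed and does not depend on $u_x$.

On the full lattice and for $x\ne0$, the ratio $\psi_z(x)=G(x,0)/G(0,0)=-J\sum_{|y|=1}G^{(0)}(x,y)$ does not depend on $u_0$. By (ii), it tends to $\phi_\mu(x)/\phi_\mu(0)$ as $z\to E_\mu+i0$. For any $X(z)\ge0$ independent of $u_0$, spectral averaging in $u_0$ and Fatou's lemma give
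\begin{equation}\label{eq:transfer}
\mathbf E\liminf_{\epsilon\downarrow0}X(E_\mu+i\epsilon)\le2\sup_{|z|\le3W,\ \operatorname{Im}z>0}\mathbb EX(z),
\end{equation}
since the spectrum lies in $[-2W,2W]$.

\emph{Upper bound on the overlap.} Equations \eqref{eq:fm} and \eqref{eq:transfer} give $\mathbf E|\phi_\mu(x)|^{1/2}\le4\theta^{|x|}$. Hence $L=\sum_x(2\theta)^{-|x|}|\phi_\mu(x)|^{1/2}$ has finite mean, and $|\phi_\mu(x)|\le L^2(2\theta)^{2|x|}$. With the analogous bound for $\phi_\nu$, we get $\tau_+^2\lesssim(LL')^4r^d(32d^2|J|/h)^{2r}$. Equations \eqref{eq:red} and \eqref{eq:frozen} then prove Eq.~\eqref{eq:outside} for $v<2\ln(h/|J|)-2\ln(32d^2)$.

\emph{Lower bound on the overlap.} Choose a shortest path $0=x_0,x_1,\dots,x_n=b$, with $n=r+1$. Let $B$ consist of the path and all its neighbors, with the site $0$ excluded, and let $B'=B\setminus\{x_1,\dots,x_n\}$. Then $n\le|B|\le4dn$. The restriction of $G^{(0)}$ to $B$ is the inverse of
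\[
T=(K-z)|_B-\Sigma,\qquad\Sigma_{xy}=J^2\sum_{|x'-x|=|y'-y|=1}G^\mathrm{out}(x',y'),
\]
where $G^\mathrm{out}$ is the Green function on the complement of $B\cup\{0\}$. The matrix $\Sigma$ does not depend on the fields in $B$, and its rows and columns on the path vanish.

By Cramer's rule, $\psi_z(b)=\mathcal N/\det T$, where $\mathcal N$ is affine in each field in $B$. Sending all fields in $B'$ to infinity isolates the path, on which $T$ is tridiagonal. This shows that the coefficient of $\prod_{x\in B'}u_x$ in $\mathcal N$ is exactly $(-J)^n$. Integrating these fields one at a time with Eq.~\eqref{eq:fm}, we find $\mathbb E|\mathcal N|^{-1/2}\le|J|^{-n/2}(4/W)^{|B'|/2}$. Except with probability $e^{-n/2}$, therefore,
\begin{equation}\label{eq:num}
|\mathcal N|\ge e^{-n}|J|^n(W/4)^{|B'|}.
\end{equation}

For the denominator, put $X_x=\sum_y|\Sigma_{xy}|/W$. Hadamard's inequality gives $|\det T|\le(5W)^{|B|}\prod_{x\in B}(1+X_x)$ for $|z|\le3W$. By Eq.~\eqref{eq:fm}, $\mathbb E\ln(1+X_x)\le\mathbb EX_x^{1/2}\le1/2$ when $h/|J|$ is large. These logarithms obey a weak law of large numbers, as follows. Let $X_x^\ell$ be defined with $G^\mathrm{out}$ restricted to the ball of radius $\ell$ around $x$. The resolvent identity, the Cauchy-Schwarz inequality, and Eq.~\eqref{eq:fm} give
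\[
\mathbb E\big|\ln(1+X_x)-\ln(1+X_x^\ell)\big|\le4\,\mathbb E|X_x-X_x^\ell|^{1/4}\lesssim\ell^{d}\theta^{\ell/2}.
\]
The variables $\ln(1+X_x^\ell)$ have bounded variance, since $\ln^2(1+X)\le16X^{1/2}$, and they are independent at distances above $2\ell$. Chebyshev's inequality, with $r\to\infty$ followed by $\ell\to\infty$, shows that $\sum_{x\in B}\ln(1+X_x)\le|B|$ with probability tending to one, uniformly in $z$.

On this event $|\det T|\le(5eW)^{|B|}$. Combined with Eq.~\eqref{eq:num}, this gives $|\psi_z(b)|\ge(k_d|J|/h)^n$ with $k_d=(2e)^{-1}(20e)^{-4d}$. Applying Eq.~\eqref{eq:transfer} to the indicator that this bound fails, we conclude that
\[
\tau_-\ge|\phi_\mu(b)\phi_\nu(b)|\ge|\phi_\mu(a)\phi_\nu(b)|\,(k_d|J|/h)^{r+1}
\]
with $\mathbf P$-probability tending to one. The two factors in front are positive and have laws independent of $b$. Equations \eqref{eq:red} and \eqref{eq:dephased} now prove Eq.~\eqref{eq:highd} for $v>2\ln(h/|J|)-2\ln k_d$. The choice $c_d=-2\ln k_d$ serves for both sides of the cone.

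\section{Derivation of the lowest-order term for an arbitrary state}

\subsection{Order in the hopping}

Give each bond its own hopping $J_i$ and interaction $U_in_in_{i+1}$. For almost all fields the unperturbed levels are distinct, so the energies are analytic in the $J_i$ near zero. They are even in each $J_i$, because conjugation by $\prod_{x\le i}(-1)^{n_x}$ reverses the sign of $J_i$ alone.

Consider a monomial in the expansion of $\Jeff^\alpha$, and call a bond in $[a,b]$ a \emph{cut} if its hopping does not appear. The coefficient of the monomial can be computed with $J_i=0$ on all cuts. Suppose the segment between two consecutive cuts is fully polarized. It is then frozen, the energy is a sum of a left and a right part, and $\Jeff^\alpha$ vanishes.

Every such segment must thus contain an antiparallel pair, so at most $m+1$ of the $r+1$ bonds are cuts. The degree of the monomial is at least $2(r-m)$. Equality requires that the cuts form an admissible division, that every other bond in $[a,b]$ appear squared, and that no bond outside $[a,b]$ appear.

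\subsection{Weights of the segments}

Fix an admissible division, and switch off the hopping on its cuts and outside $[a,b]$. If also $U_i=0$ on one cut, the chain splits and $\Jeff^\alpha=0$. The contribution of this division is therefore divisible by the product of the $m+1$ couplings $U_i$ on the cuts. Its leading coefficient is the mixed derivative in these couplings at vanishing interaction.

Let $x_j$ and $y_j$ be the left and right ends of $S_j$. On the first cut, the Hellmann-Feynman theorem gives
\[
\frac{\partial E}{\partial U_{y_0}}\Big|_{U_{y_0}=0}=\langle n_{y_0}\rangle\langle n_{x_1}\rangle=\frac{\partial E_{S_0}}{\partial u_{y_0}}\,\frac{\partial E_\mathrm{rest}}{\partial u_{x_1}} .
\]
Repeating this for $E_\mathrm{rest}$, we find that the mixed derivative is
\begin{equation}\label{eq:chain}
\frac{\partial E_{S_0}}{\partial u_{y_0}}\;\prod_{j=1}^m\frac{\partial^2E_{S_j}}{\partial u_{x_j}\partial u_{y_j}}\;\frac{\partial E_{S_{m+1}}}{\partial u_{x_{m+1}}},
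\end{equation}
where each $E_S$ is a sum of occupied free-fermion levels of the segment Hamiltonian $K_S$.

Changing $n_a$ from $0$ to $1$ adds to the first factor the weight at $y_0$ of the orbital centered at $a$. At the lowest order this weight is $J^{2(|S_0|-1)}\Gamma_{S_0\setminus a}(u_a)$. The last factor is treated in the same way. For an interior segment $S$ with ends $x$ and $y$, take a contour around the occupied levels. Then
\[
E_S=\oint\frac{\mathrm dz}{2\pi i}\,z\,\partial_z\ln\det(z-K_S),\qquad
\partial_{u_x}\partial_{u_y}\ln\det(z-K_S)=-\big[(z-K_S)^{-1}_{xy}\big]^2=-\frac{J^{2(|S|-1)}}{\det(z-K_S)^2}.
\]
Integration by parts gives $\partial_{u_x}\partial_{u_y}E_S=J^{2(|S|-1)}\chi_S$ at the lowest order. Inserting these weights into Eq.~\eqref{eq:chain} and summing over divisions proves Eqs.~\eqref{eq:general} and \eqref{eq:A}.

\subsection{Absence of cancellation and decay length}

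Each $\chi_{S_j}$ is nonzero as a rational function, since it has a triple pole when the fields on an occupied and an empty site coincide. It is homogeneous of degree $1-2|S_j|$ in the field differences, so $\mathcal A_\alpha$ is homogeneous of degree $m-2r$.

An admissible division exists: for $m\ge1$, cut to the left of each of $m$ disjoint antiparallel pairs and to the right of the last one, and for $m=0$, cut anywhere. Fix one, and set $u_x=j+\epsilon s_x$ on $S_j$ with generic $s_x$. Its term in Eq.~\eqref{eq:A} is a nonzero multiple of $\epsilon^{m-2r}$. In any division, the factor of an interior segment $S$ is $O(\epsilon^{1-2\max_j|S\cap S_j|})$, and the factor of an end segment has one power $\epsilon^{-2}$ for each further site in the same $S_j$ as its end point $a$ or $b$. Every other admissible division has a segment that meets more than one $S_j$, so its term is strictly less singular. Hence $\mathcal A_\alpha\not\equiv0$.

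The full coefficient of $J^{2(r-m)}$, divided by $U^{m+1}$, is a ratio of two homogeneous polynomials in the fields and $U$. The denominator is a product of unperturbed energy differences, and neither polynomial vanishes identically at $U=0$. By homogeneity, neither vanishes identically at any fixed $U\neq0$, so the coefficient is almost surely nonzero.

Now rescale the fields to $[-1,1]$ and let $U/W\to0$. The logarithms of polynomials of bounded degree that converge to a nonzero polynomial are uniformly integrable on a cube, because the sets where their modulus is below $\epsilon$ have volume bounded by a constant times a fixed power of $\epsilon$ \cite{CW}. We may therefore take the limit inside the disorder average, which gives Eq.~\eqref{eq:xi}.

In the AF state the only admissible division has $S_k=\{2k-1,2k\}$ for $1\le k\le l$, with $\chi_{S_k}=2/\varepsilon_k^3$. Since $\mathbb E\ln|\varepsilon_k|=\ln4h-3/2$, Eq.~\eqref{eq:kappa} follows.

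\subsection{N\'eel state at arbitrary Ising coupling}

Only the bonds inside the $l$ pairs are active at order $J^r$, which gives the half-length Ising chain of Ref.~\cite{KK}. Let $N_k\in\{0,1\}$ record whether pair $k$ is flipped, let $\hat X_k$ flip it, and let $N_0$ and $N_{l+1}$ record the flips at $a$ and $b$. Up to terms that cancel in $\Jeff^\mathrm{AF}$, the Hamiltonian is
\[
\hat H'=\sum_{k=1}^l\big[(\varepsilon_k+U)N_k+J_k\hat X_k\big]-U\sum_{k=0}^lN_kN_{k+1}.
\]
The coefficient of $\prod_kJ_k^2$ is rational in the $\varepsilon_k$, so we may compute it for $\varepsilon_k\gg|U|$. The state $|0\rangle$ with no flipped pair is then a gapped ground state at $J_k=0$, and $E=-\lim_{\beta\to\infty}\beta^{-1}\ln\langle0|e^{-\beta\hat H'}|0\rangle$ holds order by order.

In the Dyson series, modulo terms containing some $J_k^4$, each pair is either never flipped or is flipped during one interval $I_k$ of imaginary time. Such an interval has weight $J_k^2e^{-(\varepsilon_k+U)|I_k|}$, and neighboring intervals have the extra weight $e^{U|I_k\cap I_{k+1}|}$. The Mayer expansion \cite{Ruelle} expresses the logarithm as a sum over connected graphs with edge weights $e^{U|I_k\cap I_{k+1}|}-1$. The only connected graph containing all the pairs is the chain itself. Taking the mixed difference in $N_0$ and $N_{l+1}$, and writing $s_k=|I_k|$, we obtain at the lowest order
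\begin{equation}\label{eq:mayer}
\Jeff^\mathrm{AF}=-J^{2l}\int_0^\infty\prod_{k=1}^l\mathrm ds_k\,e^{-(\varepsilon_k+U)s_k}\;(e^{Us_1}-1)\prod_{k=1}^{l-1}\mathcal K(s_k,s_{k+1})\;(e^{Us_l}-1),
\end{equation}
where $\mathcal K(s,s')=\int_{\mathbb R}\big(e^{U|[0,s]\cap[y,y+s']|}-1\big)\,\mathrm dy$.

Two overlapping intervals are specified by their overlap and by a left and a right overhang, each of which can belong to either interval. Hence
\[
\iint e^{-qs-q's'}\mathcal K(s,s')\,\mathrm ds\,\mathrm ds'=\Big(\frac1q+\frac1{q'}\Big)^2\Big(\frac1{q+q'-U}-\frac1{q+q'}\Big).
\]
Setting $q'=x+U$ and inverting the transform in $q$ gives
\begin{equation}\label{eq:kernel}
\int_0^\infty\mathcal K(s,s')\,e^{-(x+U)s'}\,\mathrm ds'=w(x)\,s+w(x)^2\,(e^{-xs}-1).
\end{equation}
Finally, define
\[
\varphi_1(s)=e^{Us}-1,\qquad
\varphi_{k+1}(s')=\int_0^\infty\varphi_k(s)e^{-(\varepsilon_k+U)s}\mathcal K(s,s')\,\mathrm ds,\qquad
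R_k(x)=\int_0^\infty\varphi_k(s)e^{-(x+U)s}\,\mathrm ds .
\]
Then $R_1=w$, and Eq.~\eqref{eq:kernel} gives the recursion \eqref{eq:rec}. The last integration in Eq.~\eqref{eq:mayer} gives Eq.~\eqref{eq:AF}.

\end{document}
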